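\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ha}{\hat a}
\newcommand{\hb}{\hat b}
\newcommand{\hg}{\hat g}

\title{Discrete theta angle and phases of general 5-brane webs with an O5-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We study 5-brane webs with an O5-plane for an arbitrary convex Newton polygon, with each external 5-brane ending on its own 7-brane. This class includes orthosymplectic quivers of any length. We solve the boundary conditions of the Seiberg-Witten curve at the two OM5-planes in closed form. For given external charges there is at most one discrete theta angle, and the web determines it if and only if it has no O5$^+$ segment. We then take the decompactification limit for all values of the parameters. Generically 5-branes meet the O5-plane in only three ways, and we find the complete list of generalized flop transitions. Finally we derive the prepotential in every phase from the Seiberg-Witten metric. It is a cubic polynomial plus an explicit finite sum of hypermultiplet terms, and exactly one type of generalized flop transition changes it.}

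\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

Webs of $(p,q)$ 5-branes \cite{AH,AHK} describe many five-dimensional (5d) $\mathcal N=1$ theories, also in parameter regions where no gauge theory is weakly coupled. With an O5-plane they realize $Sp$ and $SO$ gauge groups, linear quivers in which the two alternate, and spinor matter \cite{Zafrir}. The phases of an ordinary web are triangulations of a lattice polygon, related by flops. An O5-plane complicates this picture in two ways. The external charges need not determine the theory, and charge conservation does not decide what happens when 5-branes collide on the orientifold.

The basic example is the pure $Sp(1)$ theory, whose discrete theta angle separates the $E_1$ and $\widetilde E_1$ fixed points \cite{MS,DKV}. Hayashi, Kim, Lee and Yagi \cite{HKLY} traced this angle to the boundary conditions of the Seiberg-Witten curve at two OM5-planes. By taking the decompactification limit region by region, they found the phases of $Sp(1)$ with at most one flavor. Four ``generalized flop transitions'' appeared, and they proposed that these can be used in any web.

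Later work has treated further families. The curves of $Sp(N)$ theories were obtained in \cite{LY1,HKLYO7}, and the generalized flops were applied to spinor matter in \cite{HKLYG2}. X.~Li and Yagi \cite{LY2} showed that, for $SO(2N)$ with $N=2,3,4$, the boundary conditions encode the relative chirality of two spinors. The 1-form symmetry can also depend on the web near the O5-plane \cite{ACKY}. Prepotentials valid in all phases were proposed for theories of rank one and two in \cite{HKLYprep}, and for some higher rank families in \cite{Mignosa}. J.~Li and Yagi \cite{LY3} recently gave a tropical method to derive them for webs without orientifolds, and carried it out for $SU(N)$ with at most $2N$ flavors. To our knowledge, the discrete parameters, the transitions and the complete prepotential of a general web with an O5-plane have not been determined.

We determine all three for an arbitrary convex Newton polygon. The difficulty is that the boundary conditions are nonlinear relations among the coefficients of the curve, so the coefficients cannot be scaled independently. We solve these relations by writing the curve as
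\be\label{eq:intro}
\big(A(t)+wB(t)\big)\big(A(t)+w^{-1}B(t)\big)+(w-w^{-1})^2\,G(t,w)=0 .
\ee
This form is suggested by the spectral curves of $D$-type quivers \cite{NP}, where $A$ and $B$ would be the two spinor characters. The coefficients of $A$, $B$ and $G$ are independent, and we show that no cancellation among them can affect the decompactification limit. One piecewise linear function $f$ then describes all phases at once.

The theta angle records which of $A$ and $B$ dominates at the two ends of the web. The four transitions of \cite{HKLY} are part of a complete list of six types, one of which is an infinite series. The prepotential is the volume under the graph of $f$. Related volumes appear for curves without orientifolds in \cite{KO,FNOSY,Cherkis,CC}. Here we derive the formula from the Seiberg-Witten metric and evaluate all of its non-polynomial terms, with the result \eqref{eq:main}.

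The paper is organized as follows. Section \ref{sec:curve} solves the boundary conditions and counts the discrete parameters. Section \ref{sec:limit} takes the decompactification limit and classifies the vertices and transitions. Section \ref{sec:eff} derives the prepotential and gives examples. We conclude in section \ref{sec:concl}, and appendix \ref{app} contains an estimate used in section \ref{sec:eff}.

\section{5d Seiberg-Witten curves of general webs with an O5-plane}
\label{sec:curve}

Let $P(t,w)=\sum C_{kl}t^kw^l=0$ be the curve on the covering space. Its Newton polygon $\Delta$ encodes the external charges and is symmetric under $l\to-l$. We call the lines of fixed $k$ columns and the lines of fixed $l$ rows. We write $\Delta_2$ for the set of lattice points of $\Delta$ with $l\ge2$, and assume that $\Delta$ is two-dimensional and $\Delta_2$ is not empty. Let $k_-<k_+$ be the extreme columns, and let $(k'_\pm,1)$ be the extreme lattice points of row $1$. An end of $\Delta$ is called \emph{bare} if its extreme column is the single point $(k_\pm,0)$. In the web, an O5$^-$-plane without flavor D5-branes extends to infinity on that side.

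\paragraph{Boundary condition.}
The OM5-planes are at $w=\pm1$, and the M5-brane must meet them at double roots \cite{LLL,HKLY}. We therefore impose
\be\label{eq:bc}
P(t,w)=P(t,w^{-1}),\qquad P(t,\pm1)=S_\pm(t)^2
\ee
for some Laurent polynomials $S_\pm$. The overall power of $t$ is chosen so that even columns correspond to O5$^-$ and odd columns to O5$^+$. We take \eqref{eq:bc} as the definition of the curves to be studied. We impose no other condition on the coefficients, which means that each external 5-brane ends on its own 7-brane.

\paragraph{General solution.}
Put $X=w+w^{-1}$. Division by $X^2-4$ gives $P=E(t)+XO(t)+(X^2-4)G$, and \eqref{eq:bc} becomes $E\pm2O=S_\pm^2$. Writing $S_\pm=A\pm B$, we find $E=A^2+B^2$ and $O=AB$. Thus \eqref{eq:bc} is equivalent to \eqref{eq:intro}, that is,
\be\label{eq:sol}
P=A^2+B^2+XAB+(X^2-4)\sum_{(k,l)\in\Delta_2}G_{kl}\,t^kX^{l-2}.
\ee

It remains to find which powers of $t$ occur in $A$ and $B$. The division acts on each column separately. Hence the exponents of $P$ lie in $\Delta$ exactly when those of $A^2+B^2$ lie in $[k_-,k_+]$ and those of $AB$ lie in $[k'_-,k'_+]$. Considering $(A\pm B)^2$, we see that the exponents of $A$ and $B$ lie in $[k_-/2,k_+/2]$. In particular, an extreme column at odd $k$ is divisible by $X^2-4$ and must reach row $2$. We assume that $\Delta$ obeys this condition, since otherwise there is no curve.

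If the right end is not bare, then $k'_+=k_+$ and the degrees are not restricted further. If it is bare, then $C_{k_+,0}\neq0$ forces one of $A,B$ to have degree $k_+/2$. We say that it \emph{dominates} at this end. The other has degree at most $k'_+-k_+/2<k_+/2$. The left end is analogous. Therefore
\be
A=\sum_{i\in I_A}A_it^i,\qquad B=\sum_{j\in I_B}B_jt^j,\qquad I_A=[i_-,i_+],\quad I_B=[j_-,j_+],
\ee
where
\be\label{eq:ranges}
\begin{array}{ll}
i_+=j_+=\lfloor k_+/2\rfloor,\quad i_-=j_-=\lceil k_-/2\rceil &\quad\text{at an end which is not bare},\\[3pt]
\{i_\pm,j_\pm\}=\{k_\pm/2,\;k'_\pm-k_\pm/2\}&\quad\text{at a bare end}.
\end{array}
\ee
One of the two ranges may be empty, in which case the polynomial vanishes.

We will need the following bound. For $(k,l)\in\Delta_2$ and any real $i\in[k_-/2,k_+/2]$,
\be\label{eq:slopes}
j_--1<s<j_++1,\qquad s=\Big(1-\frac2l\Big)i+\frac kl ,
\ee
and the same holds with $i_\pm$ in place of $j_\pm$. The choice $i=k/2$ gives $s=k/2$. To prove the upper bound, note that $s\le k_+/2$. This suffices unless $j_+=k'_+-k_+/2$ at a bare end. In that case the segment from $(k_+,0)$ to $(k,l)$ lies in $\Delta$ and crosses row $1$ at $k_++(k-k_+)/l\ge k_+/2+s$. Hence $k_+/2+s<k'_++1$. The lower bound is symmetric.

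For each choice in \eqref{eq:ranges}, generic coefficients give the full polygon $\Delta$. This is clear for vertices in $\Delta_2$. For the other vertices on the right, pick $(k,2)\in\Delta_2$. By \eqref{eq:slopes}, a range whose upper end is at least $k/2$ is not empty. This applies to the dominant polynomial at a bare end, and the square of its leading coefficient supplies the vertex $(k_+,0)$. If $(k'_+,1)$ is a vertex, then $k_+$ is even and convexity gives $k'_+\ge(k_++k)/2$. Both ranges are then nonempty, and $A_{i_+}B_{j_+}$ supplies the vertex. The left side is the same.

\paragraph{Masses and Coulomb moduli.}
We call $A_i$, $B_j$ or $G_{kl}$ a mass parameter if it enters some $C_{k'l'}$ on the boundary of $\Delta$, and a Coulomb modulus otherwise. The boundary coefficients fix the mass parameters up to finitely many choices. Indeed, an extreme column fixes its own $G_{kl}$ and, for even $k$, the squares $(A_{k/2}\pm B_{k/2})^2$. Any other boundary coefficient is a single $G_{kl}$, or a product $A_{i_\pm}B_{j_\pm}$ at a bare end.

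\paragraph{Discrete theta angle.}
Each choice in \eqref{eq:ranges} gives a connected family of curves, since it is parametrized by the complement of a hypersurface in a complex vector space. The exchange $A\leftrightarrow B$ leaves $P$ unchanged, so there is a single family unless both ends are bare.

Suppose that both ends are bare, and let $t^\pm_r\in\mathbb C^*$ be the roots of $S_\pm$. The leading coefficients of $S_+$ and $S_-$ are equal if $A$ dominates on the right, and opposite if $B$ does. The same holds for the trailing coefficients and the left end. Hence
\be\label{eq:eps}
\epsilon\equiv\frac{\prod_rt_r^+}{\prod_rt_r^-}=
\begin{cases}+1&\text{if the same polynomial dominates at both ends},\\-1&\text{otherwise}.\end{cases}
\ee
The left side depends only on $P$ and is continuous. We conclude that \emph{the curves with polygon $\Delta$ form two connected families, labeled by $\epsilon$, if both ends are bare, and one family otherwise.}

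The $E_1$ curve of \cite{HKLY} has $A=t$, $B=1$ and $\epsilon=-1$. The $\widetilde E_1$ curve has $A=t-1$, $B=0$ and $\epsilon=1$. For a quiver, the counting agrees with the field theory expectation that the outer automorphism of an $SO$ node shifts the theta angles of its $Sp$ neighbors, as discussed in six dimensions in \cite{DKL}.

\section{Decompactification limit of the 5d Seiberg-Witten curves}
\label{sec:limit}

We now recover the web from \eqref{eq:sol}, identify the physical parameter region, and classify the local structure of the web in that region.

\subsection{From the curve to the 5-brane web}
\label{sec:trop}

Let $R$ be the radius of the circle, and set
\be
|t|=e^{Rx},\quad |w|=e^{Ry},\quad |A_i|=e^{Ra_i},\quad |B_j|=e^{Rb_j},\quad |G_{kl}|=e^{Rg_{kl}},
\ee
with arbitrary phases. We write $c$ for the collection of real coefficients $a_i,b_j,g_{kl}$. Define
\be
\begin{aligned}
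\ha_i&=a_i+ix,&\hb_j&=b_j+jx,&\hg_{kl}&=g_{kl}+kx,\\
\alpha&=\max_i\ha_i,&\beta&=\max_j\hb_j,&\gamma_l&=\max_k\hg_{kl},
\end{aligned}
\ee
where an empty maximum is $-\infty$. The O5-plane is at $y=0$. We claim that \emph{for every $c$ and all phases, the web is the corner locus of}
\be\label{eq:f}
f(x,y)=\max\Big\{2\alpha,\;2\beta,\;\alpha+\beta+y,\;\max_{l\ge2}(\gamma_l+ly)\Big\},\qquad y\ge0,
\ee
extended by $f(x,-y)=f(x,y)$.

For a Laurent polynomial $Q$ and fixed $|t|,|w|$, let $\|Q\|$ be the largest modulus of its monomials. Let $N_Q$ be the Ronkin function, the average of $\log|Q|$ over the phases of $t$ and $w$. We use two standard facts. First, $|N_Q-\log\|Q\||$ is bounded by a constant depending only on the allowed exponents \cite{Mahler}. In particular, $\|QQ'\|$ and $\|Q\|\|Q'\|$ agree up to a bounded factor. Second, $N_Q$ is affine on each component of the complement of the amoeba, which is the image of the curve $Q=0$ in the $(x,y)$-plane \cite{PR}.

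Let $y\ge0$. Expanding \eqref{eq:sol} gives $\|P\|\lesssim e^{Rf}$, where $\lesssim$ allows a factor depending only on $\Delta$. For the converse, note that the division by $X^2-4$ is triangular. The coefficient $G_{kl}$ is a fixed linear combination of the $C_{kl'}$ with $l'\ge l$. The coefficients of $t^k$ in $AB$ and in $A^2+B^2$ are combinations of those with $l'\ge1$ and $l'\ge0$, respectively. Since $|w|\ge1$,
\be
e^{R(\gamma_l+ly)},\quad \|AB\|\,|w|,\quad \|A^2+B^2\|\ \lesssim\ \|P\| .
\ee
The second bound controls $e^{R(\alpha+\beta+y)}$. The last two give $\|A\pm B\|^2\lesssim\|P\|$, which controls $e^{2R\alpha}$ and $e^{2R\beta}$. Hence
\be\label{eq:uniform}
\log\|P\|=Rf+O(1),\qquad N_P=Rf+O(1),
\ee
uniformly in $x$, $y$, $c$ and the phases. The argument also allows some coefficients to vanish.

If $f$ is affine near a point, the first estimate shows that at this point one monomial exceeds all others by a factor exponential in $R$. The amoeba then avoids a neighborhood of the point. If the amoeba avoids a disk for arbitrarily large $R$, the second estimate shows that $f$ is affine on the disk. This proves the claim.

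\subsection{Physical parameter region}
\label{sec:phys}

The function $f$ is the maximum of the affine \emph{terms}
\be
2\ha_i,\qquad 2\hb_j,\qquad \ha_i+\hb_j+y,\qquad \hg_{kl}+ly ,
\ee
whose gradients, or \emph{exponents}, are $(2i,0)$, $(2j,0)$, $(i+j,1)$ and $(k,l)$. We call the last kind $G$-terms. A term is \emph{active} at a point if it attains the maximum there. A coefficient is \emph{visible} if at some point with $y\ge0$ it occurs in every active term. Equivalently, lowering it changes $f$.

Following \cite{JKVZ,HKLY}, we discard the regions in which the web does not depend on some parameter. The physical region $\cK$ is thus the set of $c$ for which all coefficients are visible. Statements below also hold with $A$ and $B$ exchanged.

\paragraph{Criterion for visibility.}
Call the affine functions
\be\label{eq:thr}
\frac12\,\hg_{kl},\qquad \Big(1-\frac2l\Big)\hb_j+\frac1l\,\hg_{kl}\qquad\big((k,l)\in\Delta_2,\ j\in I_B\big)
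\ee
the \emph{thresholds} for $A$. Then $a_i$ is visible if and only if, at some $x$, the function $\ha_i$ strictly exceeds all other $\ha_{i'}$ and all thresholds for $A$.

Suppose first that a term containing $a_i$ exceeds all terms not containing it. Clearly $\ha_i>\ha_{i'}$. If the term is $2\ha_i$, then $\ha_i>\hg_{kl}/2$ and $\ha_i>\beta$, which imply the rest. If the term is $\ha_i+\beta+y$, it exceeds every convex combination of $2\beta$ and $\hg_{kl}+ly$. The weights $(\frac12,\frac12)$ and $(1-\frac1l,\frac1l)$ give the two inequalities. Conversely, assume the inequalities at $x$. If $\ha_i>\beta$, then $2\ha_i$ is the only active term at $y=0$. If $\ha_i\le\beta$, then at $y$ slightly above $\beta-\ha_i$ the active terms all contain $a_i$.

\paragraph{Convexity.}
The visibility of each coefficient is now a finite set of strict linear inequalities in $c$ and an auxiliary point. Eliminating the auxiliary points shows that $\cK$ is an open convex polyhedral cone.

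It is not empty. Choose any strictly concave sequences $a_i$ and $b_j$, and put
\be\label{eq:exist}
g_{kl}=-k^2-l^2-M\big(l-\tfrac32\big),\qquad M\gg0 .
\ee
For bounded $x$ the thresholds are at most $-M/4+O(1)$, so all $a_i$ and $b_j$ are visible. The term of $g_{kl}$ is the only active one at $(2k,2l+M)$.

From now on let $c\in\cK$. Each $\ha_i$ is somewhere the unique maximum in $\alpha$. So $a_i$ is strictly concave in $i$, and each corner of $\alpha$ joins two consecutive slopes. The same is true for $\beta$ and $\gamma_l$. The visibility of $g_{k,l-1}$ gives
\be\label{eq:mono}
g_{kl}<g_{k,l-1}\qquad(l\ge3),
\ee
so a $G$-term which is active at $y=0$ has $l=2$. We need three more consequences of visibility.

\paragraph{Slope rule.}
\emph{Choose two functions, possibly the same, among the $\ha_i$ and the thresholds for $A$. Suppose that both are at least $\alpha$ at some $x_0$, and that an integer $m$ lies in the closed interval between their slopes. Then $\ha_m$ is one of the two chosen functions.}

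Indeed, $m\in I_A$ by \eqref{eq:slopes}. A convex combination of the two functions has slope $m$. It is at least $\ha_m$ at $x_0$, and hence everywhere. So $\ha_m$ never exceeds both functions, and the criterion for visibility gives the rule.

\paragraph{Toric charts.}
For $i\in I_A$, define a \emph{chart} on the whole $(x,y)$-plane by
\be
f^{A,i}=\max\Big\{2\ha_i,\;\ha_i+\beta+y,\;\max_{l\ge2}(\gamma_l+ly)\Big\},
\ee
and define $f^{B,j}$ similarly. Every term of $f$ belongs to some chart.

A chart describes an ordinary web with all faces open. First, its exponents are all the lattice points of their convex hull. Only row $1$ needs checking. The segment from $(2i,0)$ to $(k,l)$ crosses that row at $i+s$, so \eqref{eq:slopes} gives the statement. Second, each term of the chart is somewhere its unique maximum. For $G$-terms this is their visibility, and for $2\ha_i$ it holds as $y\to-\infty$. For $\ha_i+\hb_j+y$, take $x$ from the criterion for $b_j$ and $y$ slightly above $\ha_i-\hb_j$.

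Call a lattice parallelogram of area $1$ a unit parallelogram. Every chart has the following two properties.
\begin{itemize}
\item[(T1)] The active exponents at any point form a point, a primitive segment, a triangle of area $\frac12$, or a unit parallelogram.
\item[(T2)] If four terms whose exponents form a unit parallelogram are equal at a point, they strictly exceed all other terms of the chart there.
\end{itemize}
For (T1), a lattice point in the convex hull of the active exponents must be a vertex. Otherwise its term would be bounded everywhere by a convex combination of other terms. By Pick's theorem any three vertices then span area $\frac12$, which leaves the listed shapes. For (T2), map the parallelogram to the unit square. By symmetry, any other exponent $v$ may be assumed to have both coordinates at least $1$. Then $(1,1)$ lies in the convex hull of $v$, $(1,0)$ and $(0,1)$. If the term of $v$ were not smaller at the given point, the term of $(1,1)$ could never be the unique maximum.

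\paragraph{Row rule.}
\emph{If $2\ha_i$ and a $G$-term with $l\ge3$ are both active in $f^{A,i}$ at $(x_0,y_0)$, then $\ha_i>\ha_{i'}$ at $x_0$ for all $i'\ne i$.}

Suppose not. By concavity, $\ha_{i'}\ge\ha_i$ at $x_0$ for $i'=i+1$ or $i'=i-1$. Consider the two thresholds for $B$ formed from $\hg_{kl}$ and from $\ha_i$ or $\ha_{i'}$. At $x_0$ both are at least $\ha_i-y_0\ge\beta$. Their slopes are multiples of $1/l$ which differ by $1-2/l$, and by the slope rule the closed interval between them contains no integer. So the smaller slope is $1/l$ modulo $1$, which means $k\equiv i+i'$ modulo $l$. The segment from $(i+i',0)$ to $(k,l)$ then meets row $2$ at a lattice point. At $(x_0,y_0)$ the $G$-term of this point is at most $2\ha_i$. It is therefore bounded everywhere by a convex combination of $2\ha_i$, $2\ha_{i'}$ and $\hg_{kl}+ly$, which contradicts its visibility.

\subsection{Phase structure and generalized flop transitions}
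\label{sec:phases}

Fix $x_0$, and let $y_*\ge0$ be the lowest height at which a $G$-term is active. Above $y_*$ only $G$-terms are active, because they grow faster in $y$ than the others. The web is ordinary there by (T1). For the remaining segment $0\le y\le y_*$ there are two cases.

\paragraph{Case I: all $G$-terms active at $(x_0,y_*)$ have $l=2$.}
Near the segment we then have
\be\label{eq:local}
f=\gamma_2+\max\{2\xi,\;2\eta,\;\xi+\eta+y,\;2y\},\qquad \xi=\alpha-\tfrac12\gamma_2,\quad\eta=\beta-\tfrac12\gamma_2 .
\ee
The slope rule, applied to the thresholds $\hg_{k2}/2$, gives the following \emph{parity rule} at any $x_0$. If $\xi\le0$ or $\eta\le0$, then no even slope attains the maximum in $\gamma_2$. So $\gamma_2$ has no corner at $x_0$ and has an odd slope $2m+1$. If moreover $\xi=0$, then only $\ha_m$ and $\ha_{m+1}$ can equal $\alpha$ at $x_0$, and likewise for $\eta$ and $\beta$.

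Where $\xi,\eta<0$, we have $f=\gamma_2+2|y|$ near the orientifold. This describes four coincident D5-branes on the covering space, which together with the O5$^-$-plane form an O5$^+$ segment, as in \cite{HKLY}.

\paragraph{Case II: a $G$-term with $l\ge3$ is active at $(x_0,y_*)$.}
Now $y_*>0$ by \eqref{eq:mono}. If $2\alpha$ is active at $(x_0,y_*)$, then $\alpha>\beta$, and $\alpha$ has no corner at $x_0$ by the row rule. So $f$ equals a chart near the whole segment. The same applies to $2\beta$.

Otherwise $\alpha+\beta+y$ is active. A corner of $\alpha$ or $\beta$ would give a chart with two active exponents in row $1$ and one in a row $l\ge3$, contradicting (T1). So $f$ equals a chart near $(x_0,y_*)$, and below this point
\be\label{eq:localII}
f=\max\{2\ha_i,\;2\hb_j,\;\ha_i+\hb_j+y\}
\ee
for a single pair $i,j$.

\paragraph{Classification.}
We can now list everything that differs from an ordinary web. At a given point, let $n_A$, $n_B$ and $n_G$ count the coefficients of each kind which occur in active terms. We have $n_A,n_B\le2$, and we list the possibilities up to $A\leftrightarrow B$.

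On the O5-plane, $n_G\le1$ by the parity rule. If $n=n_A+n_B+n_G$, then $n$ of the functions $\ha_i$, $\hb_j$, $\hg_{k2}/2$ agree at $x_0$. Their constant terms are independent parameters. This imposes $n-2$ conditions on $c$ if their slopes are not all equal. For $n\ge2$ the slopes are all equal only when $\ha_i=\hb_i$, which is one condition. So for generic $c$ the junctions have $(n_A,n_B,n_G)=(1,0,1)$, $(2,0,0)$ or $(1,1,0)$. In codimension one we add $(1,1,1)$, $(2,1,0)$, $(2,0,1)$ and $a_i=b_i$. When $n_G=1$, the parity rule fixes the charges.

Away from the O5-plane, $2\alpha$ and $2\beta$ cannot both be active. If the active terms belong to one chart, (T1) shows that we have an ordinary edge, vertex or flop. If they do not, we are in Case I, and there are two possibilities.
\begin{itemize}
\item $n_A=n_B=2$. The corners of $\alpha$ and $\beta$ coincide, which is one condition on $c$. Any further coincidence on this vertical segment imposes a second condition.
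\item $n_A=2$, $n_B\le1$, and $2\alpha$ is active. If a $G$-term is active, then $\eta\le0$, so $n_G=1$ and its slope is odd. The case $(2,0,0)$ is a double NS5-brane, $(2,1,0)$ and $(2,0,1)$ are vertices, and $(2,1,1)$ is one condition on $c$.
\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{c|c|c|p{7.6cm}}
 & $(n_A,n_B,n_G)$ & Position & Web\\ \hline
$\mathsf J$ & $(1,0,1)$ & $y=0$ & A $(2,\pm1)$ 5-brane ends where O5$^-$ turns into O5$^+$.\\
$\mathsf N$ & $(2,0,0)$ & $y=0$ & Two coincident NS5-branes end on O5$^-$.\\
$\mathsf R_p$ & $(1,1,0)$ & $y=0$ & A $(1,p)$ and a $(1,-p)$ 5-brane meet on O5$^-$, with $p=|i-j|\ge1$.\\ \hline
$\mathsf V_1$ & $(2,1,0)$ & $y>0$ & Two coincident NS5-branes reach a $(1,p)$ 5-brane. One ends on it and the other continues.\\
$\mathsf V_2$ & $(2,0,1)$ & $y>0$ & Two coincident NS5-branes end on the meeting point of a $(2,2p-1)$ and a $(2,2p+1)$ 5-brane.
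\end{tabular}
\caption{All vertices of a generic physical web, other than the ordinary trivalent one.}
\label{tab:vertices}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{c|c|l|p{5.6cm}}
 & Position & Condition & Change of the web\\ \hline
(a) & $y=0$ & $g_{2m+1,2}=a_m+b_{m+1}$ & $\mathsf J+\mathsf J\leftrightarrow\mathsf R_1$\\
(b$_p$) & $y=0$ & $\ha_i=\ha_{i+1}=\hb_j$ & $\mathsf N+\mathsf V_1+\mathsf R_p\leftrightarrow\mathsf R_{p+1}$, $\ p\ge0$\\
(c) & $y=0$ & $g_{2m+1,2}=a_m+a_{m+1}$ & $\mathsf J+\mathsf J\leftrightarrow\mathsf N+\mathsf V_2$\\
(d) & $y>0$ & $\ha_i=\ha_{i+1}$, $\ 2\hb_j=\hg_{2j\pm1,2}$ & $\mathsf V_2\leftrightarrow\mathsf V_1$\\
(e) & $y>0$ & $a_i-a_{i+1}=b_j-b_{j+1}$ & An NS5-brane passes through the parallel one which leaves $\mathsf V_1$.\\
(f) & $y=0$ & $a_i=b_i$ & A D5-brane touches O5$^-$ and rises again.
\end{tabular}
\caption{All transitions other than the ordinary flop, up to $A\leftrightarrow B$. The conditions refer to active terms, and ordinary vertices are omitted in the last column. In (b$_p$) we have $\{p,p+1\}=\{|i-j|,|i+1-j|\}$, and $\mathsf R_0$ stands for a D5-brane parallel to the O5-plane. The transition (b$_0$) is accompanied by (f).}
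\label{tab:flops}
\end{table}

Reading off the charges from \eqref{eq:local}, we find that \emph{the vertices of a generic web in $\cK$ are the ordinary one and those of Table \ref{tab:vertices}, and the transitions in codimension one are the ordinary flop and those of Table \ref{tab:flops}.}

The transitions (a), (b$_0$), (c) and (d) are the four found in \cite{HKLY}, and (f) is the familiar sign change of the position of a D5-brane. The transitions (b$_{p\ge1}$) and (e) do not occur in the theories analyzed there. They do occur for wider polygons. For the coefficients \eqref{eq:exist}, no $G$-term is active near a given bounded part of the O5-plane, while the concave sequences $a_i$ and $b_j$ are arbitrary.

\subsection{Discrete theta angle from the 5-brane web}
\label{sec:theta}

It was asked in \cite{HKLY} whether the theta angle can be seen in the weakly coupled web. Let both ends be bare, and let $c\in\cK$ be generic. We show that \emph{the shape of the web determines $\epsilon$ if and only if the web has no O5$^+$ segment.}

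By \eqref{eq:eps}, $\epsilon$ is the parity of the number of sign changes of $\alpha-\beta$. Outside the O5$^+$ segments, these are exactly the vertices $\mathsf R_p$. If there is no such segment, we therefore have
\be
\epsilon=(-1)^{\#\{\text{vertices of type }\mathsf R_p,\ p\ge1\}} .
\ee

Now let $x_0$ lie inside an O5$^+$ segment, with active term $\hg+2y$ in column $2m+1$. For $x\le x_0$ and $i>m$ we have $\ha_i<\hg/2$. It follows that
\be
2\ha_i<\hg+2y,\qquad \ha_i+\hb_j+y<\tfrac12(\hg+2y)+\tfrac12(2\hb_j),
\ee
so $a_i$ occurs in no active term. The same holds for $b_i$. Similarly, no $a_i$ or $b_i$ with $i\le m$ occurs in an active term for $x\ge x_0$. Exchanging $a_i\leftrightarrow b_i$ for all $i>m$ therefore preserves $f$ and the visibility of all coefficients. By \eqref{eq:slopes} the new ranges are $[i_-,j_+]$ and $[j_-,i_+]$, so $\epsilon$ is reversed. The same web thus occurs in both families.

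\section{Effective coupling and complete prepotential}
\label{sec:eff}

\subsection{Effective coupling from the curve}
\label{sec:metric}

Fix generic mass parameters, and write the Coulomb moduli as $e^{z_I}$ with $z_I=Rc_I+\mathrm i\vartheta_I$. The derivatives of the Seiberg-Witten differential $\log w\,d\log t$ and the Coulomb branch metric are
\be\label{eq:metric}
\omega_I=-\frac{\partial_{z_I}P}{w\,\partial_wP}\,d\log t,\qquad
h_{I\bar J}=\frac1{4\pi R}\int_{P=0}\frac{\mathrm i}2\,\omega_I\wedge\overline{\omega_J}.
\ee
For an ordinary web the prefactor would be $1/(2\pi R)$, and the extra $\frac12$ accounts for the covering space. The 5d effective coupling $\tau_{IJ}$ is the limit of $h_{I\bar J}$ as $R\to\infty$, after averaging over the Wilson lines $\vartheta_I$. We take this limit as a distribution in the $c_I$.

Let $P_0$ be $P$ with the Coulomb moduli set to zero, and let $f_0$ be the corresponding function \eqref{eq:f}. Terms which contain Coulomb moduli have exponents in the interior of $\Delta$, so $f-f_0$ has compact support. We claim that
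\be\label{eq:volume}
\tau_{IJ}=\frac{\partial^2\cF}{\partial c_I\partial c_J},\qquad \cF=\int_{y\ge0}(f-f_0)\,dx\,dy .
\ee

Consider
\be
K_R=\frac1R\int_{y\ge0}(N_P-N_{P_0})\,dx\,dy=\frac1{8\pi^2R^3}\int_{(\mathbb C^*)^2}\log\Big|\frac P{P_0}\Big|\;d^2\!\log t\;d^2\!\log w .
\ee
Appendix \ref{app} shows that the integral converges, and that the region outside a fixed disk contributes an amount exponentially small in $R$. Together with \eqref{eq:uniform}, this gives
\be\label{eq:KR}
K_R=\cF+O(1/R),
\ee
uniformly in the phases and locally uniformly in $c$.

The generic curve has no multiple components. Indeed, by varying one $G_{k2}$ and using Sard's theorem we see that it is smooth away from $w=\pm1$, and $P(t,\pm1)$ does not vanish identically. The Poincar\'e-Lelong formula thus reads
\be
\partial_{z_I}\partial_{\bar z_J}\log|P|=\frac\pi2\,\delta^2(P)\,\partial_{z_I}P\,\overline{\partial_{z_J}P}.
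\ee
Integration over $\log w$ gives a sum over the roots of $P$ with weight $|w\partial_wP|^{-2}$. Integration over $\log t$ then gives the integral in \eqref{eq:metric}. Therefore
\be
h_{I\bar J}=4R^2\,\partial_{z_I}\partial_{\bar z_J}K_R=(\partial_{c_I}-\mathrm iR\,\partial_{\vartheta_I})(\partial_{c_J}+\mathrm iR\,\partial_{\vartheta_J})K_R .
\ee
The $\vartheta$-derivatives drop out of the average, and \eqref{eq:KR} gives \eqref{eq:volume}.

To identify $\cF$ with the prepotential, we should check that the $c_I$ are special coordinates. Take a point in a face of the web with exponent $(k,l)$, and let $\Pi$ be the average of $\log(t^{-k}w^{-l}P)$ over the phases of $t$ and $w$. By the residue theorem in $w$, the derivative $2\pi\mathrm i\,\partial_{z_I}\Pi$ is the period of $\omega_I$ over the slice of the curve at fixed $|t|$ above this point. These cycles have zero mutual intersection, so the $\Pi$ are electric periods. By \eqref{eq:uniform}, $\mathrm{Re}\,\Pi/R$ tends to the constant $2a_i$, $2b_j$, $a_i+b_j$ or $g_{kl}$ of the face. For generic $c\in\cK$ every coefficient occurs in some face, and below a face $a_i+b_j$ there is a face $2a_i$ or $2b_j$. Hence each $c_I$ is a linear combination of limits of electric periods.

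The monopole string tension $\partial\cF/\partial c_I$ is the total area of the faces in which $c_I$ occurs, with the faces $2a_i$ and $2b_j$ counted twice. Since $f$ is convex in $c$, the matrix $\tau_{IJ}$ is positive semi-definite.

\subsection{Complete prepotential}
\label{sec:complete}

Let $\cH$ be the following finite list of linear forms in $c$, where the indices take all values for which the coefficients exist.
\begin{itemize}
\item[(H1)] Take any set of four terms which lie in a common chart, and whose exponents form a unit parallelogram with a vertex in a row $l\ge3$. If $c_1,\dots,c_4$ are their constants in cyclic order, then $Z=c_1-c_2+c_3-c_4$. Each set is counted once.
\item[(H2)] $Z=(a_i-a_{i+1})-(g_{k,2}-g_{k+1,2})$, and the same with $b$ in place of $a$.
\item[(H3)] $Z=g_{2i+1,2}-a_i-a_{i+1}$, and the same with $b$ in place of $a$.
\end{itemize}
We claim that \emph{there is a cubic polynomial $\cF_3(c)$ such that, on the whole physical region $\cK$ and up to a function of the masses alone,}
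\be\label{eq:main}
\cF=\cF_3-\frac1{12}\sum_{Z\in\cH}|Z|^3 .
\ee
Each summand is the contribution of one hypermultiplet of mass $|Z|$ \cite{IMS}. The polynomial is fixed by evaluating \eqref{eq:volume} in any one phase.

We first compute the non-polynomial part of $\cF$ near an arbitrary $c\in\cK$. We then show that every $Z\in\cH$ which vanishes at $c$ contributes to it.

\paragraph{Local contributions.}
Up to a function of the masses, $\cF$ is the integral of $f$ over a large rectangle. By compactness, we can divide it into finitely many vertical strips, each so thin that the description of section \ref{sec:phases} around some line $x=x_0$ applies. We cut each strip horizontally, between the points where $f(x_0,y)$ changes slope. In Case I we keep the segment $0\le y\le y_*$ in one piece. We will use
\be\label{eq:corner}
\int|x-x_1|\,|x-x_2|\,dx=\text{polynomial}+\frac13|x_1-x_2|^3,
\ee
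valid on a fixed interval containing $x_1$ and $x_2$.

Consider a piece in which $f$ equals a chart. If the active exponents form a point, a segment or a triangle, a small change of $c$ only translates the web, and the integral is polynomial. If they form a parallelogram, a unimodular change of coordinates gives $f=\max\{u(x),v(x)+y\}$ plus an affine function. Here $u$ and $v$ each have one corner, at which the slope jumps by $1$, and the corners are a distance $|Z|$ apart. The $y$-integral is $\frac12(u-v)^2$ plus terms linear in $u$ and $v$. By \eqref{eq:corner}, the cross term $-uv$ gives $-|Z|^3/12$. Above $y_*$, and at $y_*$ in Case II, this $Z$ is of type (H1).

Below $y_*$ in Case II, $f$ is affine or is given by \eqref{eq:localII}. The $y$-integral of the latter is $\frac12(\ha_i-\hb_j)^2$ plus linear terms, so the contribution is polynomial.

In Case I, integrating \eqref{eq:local} up to a height $Y$ slightly above $y_*$ gives
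\be\label{eq:split}
\int_0^Yf\,dy=\xi_+^2+\eta_+^2+Y\gamma_2+Y^2,\qquad \xi_+=\max\{\xi,0\}.
\ee
For example, if $\xi\ge\eta>0$, the integral of $f-\gamma_2-2y$ is $(\xi^2-\eta^2)+2\eta^2$. The important feature of \eqref{eq:split} is that $A$ and $B$ decouple. For $\int\xi_+^2\,dx$ there are three possibilities.
\begin{itemize}
\item If $\xi(x_0)<0$, it vanishes.
\item If $\xi(x_0)>0$, the only possible non-polynomial contribution comes from $-\alpha\gamma_2$, when both factors have a corner at $x_0$. By \eqref{eq:corner} it is $-|Z|^3/12$, with $Z$ of type (H2).
\item If $\xi(x_0)=0$, the parity rule applies. Either $\xi$ is affine with slope $\pm\frac12$, and the integral is polynomial, or $\xi=\frac12(|x-x_1|-Z)$ with $Z$ of type (H3). In the latter case the integral is a polynomial plus $\frac16\min\{Z,0\}^3=(Z^3-|Z|^3)/12$.
\end{itemize}
The same holds for $\eta$. Each $Z$ determines the point or corner at which it can arise, so it arises at most once.

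\paragraph{Every vanishing $Z$ contributes.}
Let $Z=0$ be of type (H1). The four terms are equal at a point $(x_0,y_0)$. By (T2), they exceed the other terms of every chart which contains all four. Comparing the vertex $(k,l)$, $l\ge3$, with $(k,l-1)$ gives $y_0>0$ by \eqref{eq:mono}. We must show that they also exceed the remaining terms of $f$. The parallelogram has at most one vertex in each of rows $0$ and $1$.
\begin{itemize}
\item If it has none in these rows, the four terms lie in every chart, and we are done.
\item If it contains $\ha_i+\hb_j+y$ and no vertex in row $0$, the four terms lie in both $f^{A,i}$ and $f^{B,j}$. Then $\ha_i$ and $\hb_j$ are the unique maxima in $\alpha$ and $\beta$, and both $2\alpha$ and $2\beta$ are smaller than the four terms.
\item If it contains $2\ha_i$, then $\ha_i$ is the unique maximum in $\alpha$ by the row rule. Also $\beta\le\alpha-y_0<\alpha$. So all terms outside $f^{A,i}$ are smaller.
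\end{itemize}

Let $Z=0$ be of type (H2). Then $\alpha$ and $\gamma_2$ have a corner at the same $x_0$, and the parity rule gives $\xi,\eta>0$. Choose $j$ with $\hb_j=\beta$ at $x_0$. At $y=\xi+\eta$, two terms of $f^{B,j}$ in row $1$ and two in row $2$ are equal. They exceed $2\alpha$ and $2\beta$, and by (T2) they exceed all other $G$-terms. So we are in Case I, and $Z$ contributes.

Let $Z=0$ be of type (H3), and let $x_0$ be the corner $\ha_i=\ha_{i+1}$. Then $\hg_{2i+1,2}=2\alpha$ at $x_0$. By the slope rule, any $\hg_{kl}\ge2\alpha$ at $x_0$ has $k=2i+1$, and then $l=2$ by \eqref{eq:mono}. Hence $\xi(x_0)=0$. If $\beta\le\alpha$, then $y_*=0$ and we are in Case I. If $\beta=\hb_j>\alpha$, the terms of $f^{B,j}$ with exponents
\be
(2j,0),\quad(i+j,1),\quad(i+j+1,1),\quad(2i+1,2)
\ee
form a unit parallelogram and are equal at $y=\beta-\alpha$. By (T2) we are again in Case I. So $Z$ contributes.

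It follows that the derivatives of $\cF+\frac1{12}\sum_{\cH}|Z|^3$ with respect to the Coulomb moduli are quadratic polynomials near every point of $\cK$. Since $\cK$ is convex, they are the same polynomials everywhere. This proves \eqref{eq:main}.

\paragraph{Interpretation of the transitions.}
The condition for (c) in Table \ref{tab:flops} is the vanishing of a form (H3). The conditions for the other five types are not proportional to any form in $\cH$. We therefore find that \emph{the ordinary flop and the transition (c) each change the prepotential by the contribution of one hypermultiplet, while (a), (b$_p$), (d), (e) and (f) change only the shape of the web.}

\subsection{Examples}
\label{sec:examples}

\paragraph{Orthosymplectic quivers at weak coupling.}
Let $k_\pm$ be even, and let $\Delta$ be the convex hull of the points $(k,\pm n_k)$. Assume that $n_k$ is concave in $k$, with $n_k\ge2$ for $k_-<k<k_+$. The gauge groups are $SO(2n_k)$ for even $k$ and $Sp(n_k-2)$ for odd $k$, and the extreme columns give flavors. The $G$-terms of column $k$, together with the terms made of $a_{k/2}$ and $b_{k/2}$ for even $k$, have the maximum $kx+p_k(y)$, where
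\be
p_k(y)=\mu_k+\big(1-(-1)^k\big)y+\sum_r\max\{y,|\phi_{k,r}|\}.
\ee
This defines the D5-brane positions $\phi_{k,r}$. For even $k$ the last one is $a_{k/2}-b_{k/2}$.

Let all $h_k=2\mu_k-\mu_{k-1}-\mu_{k+1}$ be large. Then the terms $\ha_i+\hb_j+y$ with $i\ne j$ are never active, and every column appears at every height. Up to mass terms, $\int f\,dx=\frac12\sum_k(p_k-p_{k-1})^2$. Using
\be
\int_0^L\max\{y,|\phi|\}\max\{y,|\phi'|\}\,dy=\frac{L^3}3+\frac1{12}\sum_\pm|\phi\pm\phi'|^3,
\ee
we obtain
\be\label{eq:IMS}
\cF_{\rm pert}=\sum_{k,r}\frac{h_k}2\phi_{k,r}^2+\frac16\sum_{k,\,r<s,\,\pm}|\phi_{k,r}\pm\phi_{k,s}|^3+\frac43\sum_{k\ {\rm odd},\,r}|\phi_{k,r}|^3-\frac1{12}\sum_{k,r,s,\pm}|\phi_{k,r}\pm\phi_{k+1,s}|^3 .
\ee
The first three sums run over the gauge nodes. This is the perturbative prepotential \cite{IMS} of the quiver with bifundamental half-hypermultiplets.

\paragraph{The $E_2$ theory.}
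The curve of \cite{HKLY} has $A=t-M_1^{-1/2}$, $B=M_1^{1/2}$ and $G=q^{-1}t(X+U)$. In the variables of that paper,
\be
a_0=\tfrac12m_1,\qquad a_1=0,\qquad b_0=-\tfrac12m_1,\qquad g_{12}=m_0-u,\qquad g_{13}=m_0 .
\ee
The conditions for (a), (b$_0$), (c) and (d) become $u=m_0+\frac12m_1$, $m_1=0$, $u=m_0-\frac12m_1$ and $u=m_0+\frac32m_1$. These are the four walls found there. The list $\cH$ consists of $u\pm m_1$ and $m_0-u-\frac12m_1$. Fixing $\cF_3$ by \eqref{eq:IMS} gives
\be
\tau=\tfrac52m_0-\tfrac14m_1-\tfrac{17}2u-\tfrac12\big|u-m_0+\tfrac12m_1\big|-\tfrac12|u-m_1|-\tfrac12|u+m_1|,
\ee
in agreement with the effective coupling assembled in \cite{HKLY} from ten regions.

\paragraph{$SO(4)$ with two spinors.}
For $n_k=(0,2,2,2,0)$ the Coulomb moduli are $a_1$ and $b_1$, and (H1) is empty. If $\epsilon=1$, six forms depend on $a_1$ and none on $b_1$. If $\epsilon=-1$, three depend on each. This matches the decompositions $[SU(2)+2\mathbf F]\times SU(2)_0$ and $[SU(2)+1\mathbf F]^2$ used in \cite{LY2}, since $dP_3$, $\mathbb F_0$ and $dP_2$ have six, zero and three $(-1)$-curves.

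\paragraph{The $Sp(1)\times SO(6)\times Sp(1)$ theories.}
Finally, take $n_k=(0,3,3,3,0)$ with $k=0,\dots,4$. This gives two theories of rank five. The ranges are $I_A=[0,2]$, $I_B=\{1\}$ for $\epsilon=1$, and $I_A=[0,1]$, $I_B=[1,2]$ for $\epsilon=-1$. Let $\phi$, $\sigma_{1,2,3}$ and $\phi'$ be the Coulomb parameters of the three nodes. Then $g_{k3}=\mu_k$, $a_0=\mu_0/2$, the coefficient $a_2$ or $b_2$ is $\mu_4/2$, and
\be
\begin{gathered}
g_{12}=\mu_1+\phi,\qquad g_{22}=\mu_2+\sigma_1,\qquad g_{32}=\mu_3+\phi',\\
a_1+b_1=\mu_2+\sigma_1+\sigma_2,\qquad a_1-b_1=\sigma_3 .
\end{gathered}
\ee
The parallelograms in (H1) occupy the rows $(2,2,3,3)$, $(1,2,2,3)$ or $(0,1,2,3)$. Up to sign, half of the forms are
\be\label{eq:list}
\begin{array}{ll}
(2,2,3,3):&\phi-\sigma_1,\qquad h_2+\sigma_1-\phi,\\[2pt]
(1,2,2,3):&\phi-\sigma_2,\qquad \frac12h_1+\phi+\frac12(\sigma_1-\sigma_2+\sigma_3),\\[2pt]
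(0,1,2,3):&\phi\pm\sigma_3,\qquad \frac12h_1+\phi+\frac12(\sigma_1+\sigma_2-\sigma_3),\\[2pt]
\text{(H2)}:&\frac12h_1+\phi-\frac12(\sigma_1-\sigma_2-\sigma_3),\qquad \frac12h_1+h_2-\phi'+\frac12(3\sigma_1+\sigma_2+\sigma_3),\\[2pt]
\text{(H3)}:&\frac12h_1+\phi-\frac12(\sigma_1+\sigma_2+\sigma_3),\\[2pt]
\epsilon=-1\text{ only}:&\frac12h_1+h_2+\frac12h_3+\sigma_1+\phi .
\end{array}
\ee
The last form comes from the rows $(1,2,2,3)$ and the term $\ha_0+\hb_2+y$. The other half is obtained by $h_1\leftrightarrow h_3$, $\phi\leftrightarrow\phi'$ and $\sigma_3\to\epsilon\sigma_3$.

Visibility gives $\phi,\phi'>0$ and $\sigma_1>\sigma_2>|\sigma_3|$ on $\cK$. So \eqref{eq:IMS} accounts exactly for the forms which contain no $h_k$. The remaining forms are positive at weak coupling, and \eqref{eq:main} becomes
\be
\cF=\cF_{\rm pert}+\frac16\sum_{Z\ \text{containing some}\ h_k}\min\{Z,0\}^3
\ee
on all of $\cK$. The sum has twelve terms for $\epsilon=1$ and fourteen for $\epsilon=-1$. The forms which contain only $h_1$ run over the weights of a spinor of $SO(6)$. So do those which contain only $h_3$, and $\epsilon$ is the relative chirality of the two spinors.

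\section{Conclusion and discussion}
\label{sec:concl}

Starting from the double root condition at the OM5-planes, we have analyzed webs with an O5-plane for an arbitrary convex Newton polygon. The results are as follows.
\begin{itemize}
\item The curves are given by \eqref{eq:sol}. There is one discrete theta angle \eqref{eq:eps} if both ends are bare, and none otherwise. The web determines it exactly when it has no O5$^+$ segment.
\item The physical region is a convex cone, and the web is given by \eqref{eq:f}. Tables \ref{tab:vertices} and \ref{tab:flops} list all vertices and transitions beyond the ordinary ones.
\item The prepotential is the volume \eqref{eq:volume}, and it takes the form \eqref{eq:main} in all phases. Among the generalized flop transitions, only (c) changes it.
\end{itemize}

Our classification and the formula \eqref{eq:main} do not cover webs in which several external 5-branes end on one 7-brane \cite{BBT}, such as the web for $Sp(1)$ with seven flavors. The form \eqref{eq:sol} and the limit \eqref{eq:f} still apply to them, but the coefficients obey extra relations and need not lie in $\cK$. We have also not treated $\widetilde{\rm O5}$-planes, which give $SO(2N+1)$ and $G_2$ gauge groups. Both classes arise by Higgsing the webs studied here, and it would be interesting to follow the list $\cH$ through these Higgsings.

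\appendix

\section{Estimate for the Ronkin function at infinity}
\label{app}

Write $\langle\cdot\rangle$ for the average over the phases of $t$ and $w$. Let $D$ bound the width and the height of $\Delta$, and fix $0<\delta<1/D$. We first show that every $Q\ne0$ with exponents in $\Delta$ satisfies
\be\label{eq:moment}
\big\langle|Q|^{-\delta}\big\rangle\lesssim\|Q\|^{-\delta}.
\ee
Rescale the variables so that $|t|=|w|=1$. For a polynomial in one variable with roots $t_r$,
\be
|Q|=e^{N_Q}\prod_r\frac{|t-t_r|}{\max\{1,|t_r|\}} .
\ee
Since $\delta D<1$, the power $-\delta D$ of each factor has an average bounded independently of $t_r$. H\"older's inequality gives $\langle|Q|^{-\delta}\rangle\lesssim e^{-\delta N_Q}$. By \cite{Mahler}, this is at most a constant times $|Q_k|^{-\delta}$ for any coefficient $Q_k$. Applying this bound in $t$ and then in $w$, to the largest coefficient, proves \eqref{eq:moment}.

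Now let $c$ range over a compact set, and put $r=\sqrt{x^2+y^2}$. The exponents of $P-P_0$ lie in the interior of $\Delta$. The vertex coefficients of $P$ and $P_0$ agree and are monomials in the mass parameters. Hence there are $r_0,\kappa>0$ such that
\be
\|P-P_0\|\lesssim e^{-\kappa Rr}\min\{\|P\|,\|P_0\|\}\qquad(r\ge r_0).
\ee
Using $\log(1+s)\le s^\delta/\delta$ and \eqref{eq:moment}, we obtain
\be
\Big\langle\Big|\log\Big|\frac P{P_0}\Big|\Big|\Big\rangle\le\frac1\delta\Big\langle|P-P_0|^\delta\big(|P|^{-\delta}+|P_0|^{-\delta}\big)\Big\rangle\lesssim e^{-\delta\kappa Rr}\qquad(r\ge r_0).
\ee
Thus $K_R$ converges absolutely, and the region $r\ge r_0$ contributes an exponentially small amount. The same bound allows us to differentiate $K_R$ under the integral sign in the sense of distributions.

\end{document}
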